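\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\SLZ}{\operatorname{SL}_2(\Z)}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\orb}{\operatorname{orb}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\II}{I\!I_{25,1}}

\numberwithin{equation}{section}

\title[Weierstrass functions and orbifold VOAs]{On Weierstrass functions and a sharp dimension formula for orbifold vertex operator algebras}
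\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using values of the Weierstrass $\wp$-function at torsion points, we prove a dimension formula for cyclic orbifolds of holomorphic, strongly rational vertex operator algebras. It holds for automorphisms of any order and type and in every central charge divisible by $24$. The formulas of Beneish--Mertens and M\"oller--Scheithauer follow by averaging it over the generators of the group. In central charge $24$ it gives an upper bound which is attained for every order. We also show that a finite group has a linear dimension formula in all central charges divisible by $24$ if and only if its abelian subgroups are cyclic.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

The moonshine module of Frenkel, Lepowsky, and Meurman \cite{FLM} is built from the vertex operator algebra (VOA) of the Leech lattice by passing to the fixed points of an involution and adjoining part of a twisted module. Van Ekeren, M\"oller, and Scheithauer \cite{EMS1} extended this orbifold construction to automorphisms $g$ of arbitrary finite order of a holomorphic, strongly rational VOA $V$. It has become a principal tool in central charge $24$, where Schellekens \cite{Sch} had listed the possible Lie algebras $V_1$. To recognize the orbifold $V^{\orb(g)}$ on this list one needs the dimension of its weight one space. A \emph{dimension formula} expresses this number through the action of $g$ on $V_1$ and the subspaces of weight less than one of the twisted modules $V(g^i)$. (The terminology is recalled in Section~\ref{secVOA}.)

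Such formulas were found by Montague \cite{Mon} for the orders $2$ and $3$, by M\"oller \cite{Mol} for the orders $2,3,5,7,13$, and in \cite{EMS2} for all orders $n$ such that $X_0(n)$ has genus $0$. Beneish and Mertens \cite{BM} treated the square-free levels of genus $1$ by means of Weierstrass mock modular forms. For $g$ of type $0$ and order $p\in\{11,17,19\}$, their main theorem states that
\begin{multline}\label{eqBM}
\dim V_1+\dim V_1^{\orb(g)}=(p+1)\dim V_1^g-(p-1)C_E\\
+C_E\sum_{i=1}^{p-1}\sum_{j=1}^{p-1}\sigma(p-j)\dim V(g^i)_{j/p}.
\end{multline}
Here $\sigma$ is the sum of divisors, and the constant $C_E$, which is defined through the Weierstrass zeta function of $E=X_0(p)$, turns out to be $-24/(p-1)$. The strongest result we know of is due to M\"oller and Scheithauer \cite{MS}.

\begin{theorem*}
Let $V$ be a holomorphic, strongly rational VOA of central charge $24$, and let $g$ be an automorphism of order $n>1$ and type $0$ satisfying the positivity assumption. Define $c_n(m)$ by $\sum_{m\mid n}c_n(m)\gcd(t,m)=n/t$ for all $t\mid n$. Then
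\[
\dim V_1^{\orb(g)}=24+\sum_{m\mid n}c_n(m)\dim V_1^{g^m}-R(g)
\]
with an explicit term $R(g)\geq 0$ depending only on spaces of weight less than one.
\end{theorem*}

The resulting upper bound is the basis of the classification results in \cite{ELMS,MS}. It is not sharp for all $n$. Indeed, it is shown in \cite{MS} that $R(g)\geq 24$ whenever $n$ is a prime for which $X_0(n)$ has positive genus, so in particular for the three primes in \eqref{eqBM}.

We show that these formulas are averages of simpler ones, one for each generator of $\langle g\rangle$, and that no assumption on the type is needed. Let $g$ have order $n$, let $d_j$ be the multiplicity of the eigenvalue $e^{2\pi ij/n}$ of $g$ on $V_1$, and put
\begin{equation}\label{eqB}
B(g):=\frac1{24}\sum_{j=0}^{n-1}d_j-\frac1{4n^2}\sum_{j=0}^{n-1}j(n-j)d_j .
\end{equation}
The \emph{level} of $g$ is the least positive multiple $N$ of $n$ such that the conformal weight of $V(g)$ lies in $\frac1N\Z$. It has the form $N=nd$ with $d\mid n$, and type $0$ means that $d=1$. For any type, $V^{\orb(g)}$ denotes the orbifold by $\langle g^d\rangle$, the largest subgroup of type $0$. The modules $W^{(i,j)}$ are defined in Section~\ref{secVOA}; in type $0$ they are the usual eigenspaces of $g$ in $V(g^i)$. We state our main result here in central charge $24$ and give the version for central charge $24k$ in Theorem~\ref{thmdimk}.

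\begin{theorem}\label{thmdim}
Let $V$ be a holomorphic, strongly rational VOA of central charge $24$, and let $g$ be an automorphism of finite order and level $N$ satisfying the positivity assumption. Then
\[
\dim V_1^{\orb(g)}=24+24N\,B(g)-24\sum_{\substack{i,j\geq1\\ ij\leq N}}j\,\dim W^{(i,-j)}_{1-ij/N}.
\]
\end{theorem}

In particular, $\dim V_1^{\orb(g)}\equiv 24N B(g)\pmod{24}$. The left-hand side depends only on the group $\langle g\rangle$, whereas $B(g)$ depends on the generator, which we may choose freely.

\begin{corollary}\label{corbound}
In the situation of Theorem~\ref{thmdim}, let $n$ be the order of $g$. Then
\begin{equation}\label{eqbound}
\dim V_1^{\orb(g)}\leq 24+24N\min_{\gcd(a,n)=1}B(g^a).
\end{equation}
If $g$ has type $0$, the bound of M\"oller and Scheithauer is obtained from \eqref{eqbound} by replacing the minimum with the mean. For prime order, the mean of the formulas of Theorem~\ref{thmdim} over all generators is then \eqref{eqBM} with $C_E=-24/(p-1)$.
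\end{corollary}

Suppose that $V_1$ is semisimple and that $g$ acts on it as the inner automorphism given by a point $(\delta_\ell)$ of the fundamental alcove, where $\ell$ indexes the simple ideals. Write $\rho_\ell$ and $h_\ell^\vee$ for their Weyl vectors and dual Coxeter numbers. Kac's very strange formula \cite[(12.3.6)]{Kac} evaluates $B(g)$, and we get
\[
\dim V_1^{\orb(g)}\leq 24+12N\sum_\ell h_\ell^\vee\,\bigl|\delta_\ell-\rho_\ell/h_\ell^\vee\bigr|^2 .
\]
Van Ekeren, Lam, M\"oller, and Shimakura \cite[Theorem 3.3]{ELMS} proved this when $g$ has type $0$ and its characteristic polynomial on $V_1$ is rational. Both hypotheses can thus be removed.

The bound \eqref{eqbound} is attained for every order. It is even attained for every level other than $N=n^2$, where the orbifold is just $V$.

\begin{theorem}\label{thmsharp}
Let $V$ be the VOA of the Niemeier lattice with root system $A_1^{24}$. For every $n\geq2$ and every divisor $d<n$ of $n$ there is an automorphism $g$ of $V$ of order $n$ and level $nd$, satisfying the positivity assumption, for which both sides of \eqref{eqbound} equal $72$.
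\end{theorem}

These automorphisms fix a Cartan subalgebra of $V_1$ pointwise. For prime order $p$, the bound of \cite{MS} is therefore $24+(p+1)\dim V_1^g-72\geq24(p-1)$, so the gap between the two bounds is unbounded.

Next we determine which finite groups $G$ have dimension formulas. The orbifold $V^{\orb(G)}$ is defined for anomaly-free actions (see Section~\ref{secanomaly}). We say that $G$ has a \emph{linear dimension formula in central charge $24k$} if, for all faithful anomaly-free actions of $G$ in that central charge which satisfy the positivity assumption, $\dim V_k^{\orb(G)}$ is one fixed linear combination of the numbers
\[
\tr_{V_k}h\quad(h\in G)\qquad\text{and}\qquad \tr_{V(g)_w}h\quad(g,h\in G,\ gh=hg,\ w<k).
\]
Constant terms are allowed, since $\dim V_0=1$. Below, $|h|$ is the order of $h$, $\mu$ and $\varphi$ are the functions of M\"obius and Euler, and $\psi(m)=m\prod_{p\mid m}(1+1/p)$.

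\begin{theorem}\label{thmgroups}
Let $G$ be a finite group.
\begin{enumerate}[(i)]
\item If every abelian subgroup of $G$ is cyclic, then $G$ has a linear dimension formula in central charge $24k$ for every $k\geq1$. For $k=1$ it reads
\[
\dim V_1^{\orb(G)}=24+\frac1{|G|}\sum_{h\in G}\left(\psi(|h|)\tr_{V_1}h-24\,\frac{\mu(|h|)}{\varphi(|h|)}\right)-R,
\]
where $R$, given by \eqref{eqR}, involves only the spaces $V(g)_w$ with $g\neq1$ and $w<1$.
\item If $G$ has a non-cyclic abelian subgroup, then for all sufficiently large $k$ it has no linear dimension formula in central charge $24k$.
\end{enumerate}
\end{theorem}

Gem\"unden and Keller \cite[Section 3]{GK} observed that for the groups in (i) the orbifold character can be computed from cyclic subgroups. The main point of Theorem~\ref{thmgroups} is the converse (ii). For the binary dihedral and binary polyhedral groups we obtain an upper bound as well.

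\begin{theorem}\label{thmADE}
Let $G\neq1$ be a finite subgroup of $\SU(2)$ with natural character $\pi$. For every faithful anomaly-free action of $G$ in central charge $24$ satisfying the positivity assumption we have
\[
\dim V_1^{\orb(G)}\leq24+\frac1{|G|}\Biggl(\dim V_1+12\sum_{h\neq1}\frac{\tr_{V_1}h}{2-\pi(h)}\Biggr).
\]
Equality holds if all $V(g)$ with $g\neq1$ have conformal weight at least $1$.
\end{theorem}

\begin{remark}
In the first cases outside the range of these theorems there is no formula of any kind, linear or not. We show this in Proposition~\ref{propnogo} for the Klein four-group in central charge $24$, and for the weight one space of orbifolds by involutions in every central charge $32,40,48,\dots$. We make no claim about the sign of $R$ in Theorem~\ref{thmgroups}~(i) in general.
\end{remark}

\begin{remark}
The idea of pairing characters with an Eisenstein series of weight $2$ comes from \cite{MS}. Our Eisenstein series are different: they are sums of torsion values of the $\wp$-function, weighted by an arbitrary class function on $G$. Theorem~\ref{thmdim} has the shape of Borcherds' wall-crossing formula for Weyl vectors \cite[Sections 6 and 10]{Bor} in signature $(1,1)$. This, together with Conway's description of the reflection group of $\II$ \cite{Con}, suggested the examples in Theorem~\ref{thmsharp}. Neither result is needed in the proofs.
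\end{remark}

Section~\ref{secPrelim} collects what we need about orbifolds, the $\wp$-function, and the Leech lattice. In Section~\ref{secProofs} we prove an identity valid for all finite groups (Theorem~\ref{thmmaster}) and deduce the dimension formulas from it. We then prove Theorem~\ref{thmsharp} and the non-existence results.

\section{Preliminaries}\label{secPrelim}

\subsection{Orbifold VOAs}\label{secVOA}
We write $e(x)=e^{2\pi ix}$ and $q=e(\tau)$ with $\tau$ in the upper half-plane $\HH$. A VOA is \emph{strongly rational} if it is rational, $C_2$-cofinite, self-dual, and of CFT-type, and it is \emph{holomorphic} if it is its own only irreducible module. Throughout, $V$ has both properties. Except in Proposition~\ref{propnogo}~(ii), its central charge is $24k$ with $k\geq1$. The character of a module $M=\bigoplus_wM_w$ is then $\ch_M(\tau)=\sum_w\dim M_w\,q^{w-k}$.

An automorphism $g$ of finite order has a unique irreducible twisted module $V(g)$. Its lowest weight $\rho(V(g))$, the \emph{conformal weight}, is rational \cite{DLM}. We use the convention in which conjugation by $e(L(0))$ on $V(g)$ implements $g$. A finite group of automorphisms (or a generator of it) satisfies the \emph{positivity assumption} if $\rho(V(h))>0$ for all its elements $h\neq1$. We need the following results from \cite[Sections 3--5]{EMS1}.

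\begin{proposition}\label{propEMS}
Let $g$ have order $n$ and satisfy the positivity assumption. The irreducible modules $M^\gamma$ of the fixed point VOA $V^g$ form an abelian group $D$ of order $n^2$ under fusion. Their weights modulo $1$ define a non-degenerate quadratic form $Q\colon D\to\Q/\Z$, with bilinear form $(\cdot,\cdot)$, and
\begin{equation}\label{eqWeil}
\ch_{M^\gamma}(-1/\tau)=\frac1n\sum_{\delta\in D}e(-(\gamma,\delta))\ch_{M^\delta}(\tau).
\end{equation}
There is an isotropic $y\in D$ of order $n$ such that $M^{ly}$ is the $e(l/n)$-eigenspace of $g$ in $V$, and $V(g^i)$ is the direct sum of the $M^\gamma$ with $(\gamma,y)=i/n$. The sum of the $M^\gamma$ over an isotropic subgroup of order $n$ is a holomorphic, strongly rational VOA.
\end{proposition}

We now label these modules in a way that treats all types alike. Choose $x\in D$ with $(x,y)=1/n$. Since $y^\perp=\langle y\rangle$, the elements $x,y$ generate $D$, and $nx\in\langle y\rangle$. Hence $n^2Q(x)=0$. As $Q(x)\equiv\rho(V(g))$ modulo $\frac1n\Z$, the level is $N=nd$ with $d\mid n$, and $Q(x)=s/N$ for an integer $s$ prime to $d$. For $(i,j)\in\Z^2$ with $j\equiv si\pmod d$ put
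\[
\theta(i,j):=ix+\frac{j-si}{d}\,y,\qquad W^{(i,j)}:=M^{\theta(i,j)},
\]
and put $W^{(i,j)}:=0$ for all other $(i,j)$. Replacing $(x,s)$ by $(x+y,s+d)$ does not change $\theta$, so the labelling depends only on $g$. The homomorphism $\theta$ is onto $D$, and
\begin{equation}\label{eqQ}
Q(\theta(i,j))=ij/N .
\end{equation}
Since $Q$ is non-degenerate, it follows that $\theta$ vanishes on $N\Z^2$. Thus the labels may be read modulo $N$, and $V(g^i)=\bigoplus_{j\bmod N}W^{(i,j)}$. We set
\[
V^{\orb(g)}:=\bigoplus_{i\bmod N}W^{(i,0)}.
\]
The non-zero summands are those with $d\mid i$. Their labels $\theta(i,0)$ are distinct, as one sees by pairing with an element $\theta(i',1)$, and so form an isotropic subgroup of order $n$. This subgroup meets $\langle y\rangle$ in its subgroup of order $d$, which corresponds to $V^{g^d}$. Hence $V^{\orb(g)}$ is the usual orbifold by $\langle g^d\rangle$. Neither it nor $N$ changes when $g$ is replaced by another generator of $\langle g\rangle$.

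Our examples use lattice VOAs \cite{Dong,FLM}. If $K$ is a positive-definite even lattice with dual $K'$, the irreducible $V_K$-modules are the $V_{K+\lambda}$ with $\lambda\in K'/K$, and fusion is addition. The character of $V_{K+\lambda}$ is $\eta^{-\operatorname{rk}K}\sum_{v\in K+\lambda}q^{v^2/2}$, where $v^2=(v,v)$ is the \emph{norm} of $v$. If $L$ is unimodular and $\lambda\in L\otimes\Q$, let $g_\lambda$ be the automorphism of $V_L$ acting by $e((\lambda,v))$ in degree $v\in L$. Its twisted module is $V_{L+\lambda}$.

\subsection{Anomaly-free actions}\label{secanomaly}
Let a finite group $G$ act on $V$, not necessarily faithfully, and let $\calP$ be the set of commuting pairs in $G$. A matrix $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SLZ$ acts on $\calP$ from the right by $(g,h)\gamma=(g^ah^c,g^bh^d)$. By an \emph{anomaly-free action} we mean such an action together with linear representations $\phi_g$ of the centralizers $C_G(g)$ on $V(g)$ with the following properties. First, $\phi_1$ is the given action, and $\phi_g(h)Y(v,z)\phi_g(h)^{-1}=Y(hv,z)$ for $v\in V$. Second, the trace functions
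\[
Z(g,h;\tau):=\sum_wt_w(g,h)\,q^{w-k},\qquad t_w(g,h):=\tr_{V(g)_w}\phi_g(h),
\]
which are holomorphic on $\HH$ by \cite{DLM}, are invariant under simultaneous conjugation of $g$ and $h$ and satisfy
\begin{equation}\label{eqcov}
Z(g,h;\gamma\tau)=Z((g,h)\gamma;\tau)\qquad(\gamma\in\SLZ).
\end{equation}
This is the situation in which the $3$-cocycle of the action has been trivialized; see \cite{EG} and \cite[Section 2]{GK}. The orbifold is the sum $V^{\orb(G)}=\bigoplus_{[g]}V(g)^{C_G(g)}$ over the conjugacy classes. We only use its character,
\begin{equation}\label{eqorbchar}
\ch_{V^{\orb(G)}}(\tau)=\frac1{|G|}\sum_{(g,h)\in\calP}Z(g,h;\tau).
\end{equation}

\begin{lemma}\label{lemcyclic}
Let $g$ be as in Proposition~\ref{propEMS}, of level $N$. Let $G=\Z/N\Z$ act on $V$ through $1\mapsto g$, and let $b\in G$ act on $W^{(i,j)}\subseteq V(g^i)$ by $e(bj/N)$. This is an anomaly-free action with orbifold $V^{\orb(g)}$.
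\end{lemma}

\begin{proof}
Fusion with $M^y$ raises $j$ by $d$, and $e(d/N)=e(1/n)$. This gives the compatibility with vertex operators, so it remains to prove \eqref{eqcov}.

Give $(\Z/N\Z)^2$ the quadratic form $ij/N$, and let $\Delta$ be the subgroup of index $d$ on which $\theta$ is defined. The kernel of $\theta$ has order $|\Delta|/n^2=d$ and lies in $\Delta^\perp$ by \eqref{eqQ}, so it equals $\Delta^\perp$. We claim that for all $(i,j)$
\[
\ch_{W^{(i,j)}}(-1/\tau)=\frac1N\sum_{i',j'\bmod N}e\left(-\frac{ij'+ji'}N\right)\ch_{W^{(i',j')}}(\tau).
\]
To see this, sum first over the fibres of $\theta$. If $(i,j)\notin\Delta$, each of these sums vanishes. If $(i,j)\in\Delta$, we obtain \eqref{eqWeil}. Now $Z(a,b;\tau)=\sum_je(bj/N)\ch_{W^{(a,j)}}(\tau)$. The claim gives $Z(a,b;-1/\tau)=Z(b,-a;\tau)$, and \eqref{eqQ} gives $Z(a,b;\tau+1)=Z(a,a+b;\tau)$.
\end{proof}

We also need the following known description of permutation actions, due to Bantay \cite{Ban}; see also \cite{EG}.

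\begin{lemma}\label{lemperm}
Let $U$ be a holomorphic, strongly rational VOA whose central charge $c$ is a positive multiple of $24$, and let $X$ be a faithful finite $G$-set. The action of $G$ on $U^{\otimes X}$ satisfies the positivity assumption and is anomaly-free, with
\[
Z(g,h;\tau)=\prod_O\ch_U(\tau_O),\qquad\tau_O=\frac{t\tau+s}m .
\]
Here $O$ runs over the orbits of $\langle g,h\rangle$ on $X$, the orbit $O$ consists of $t$ cycles of $g$ of length $m$, and $h^t=g^s$ on $O$ with $0\leq s<m$.
\end{lemma}

\begin{proof}
By \cite{BDM}, the $g$-twisted module is a tensor product of copies of the vector space $U$, one for each cycle of $g$. On the factor belonging to an $m$-cycle, $L(0)-mc/24$ acts as $H=(L_U(0)-c/24)/m$. The conformal weight of this factor is $\frac c{24}(m-\frac1m)$, which proves positivity. The cycle acts on its factor by $e(H)$, and $e(H)^m=1$ because $24\mid c$. Together with the permutations of cycles of equal length, this defines a linear action of the centralizer of $g$ in the symmetric group on $X$. The orbit $O$ contributes the factor $\tr_Ue(sH)q^{tH}=\ch_U(\tau_O)$ to the trace.

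As $\ch_U$ is $\SLZ$-invariant, this factor depends only on the homothety class of the lattice $\{t'\tau-s':g^{s'}h^{t'}\text{ is trivial on }O\}$. Replacing $\tau$ by $\gamma\tau$ has the same effect on this class as replacing $(g,h)$ by $(g,h)\gamma$, which gives \eqref{eqcov}.
\end{proof}

\subsection{The Weierstrass function at torsion points}
For $(\alpha,\beta)\in(\Q/\Z)^2$ define
\[
P(\alpha,\beta;\tau):=\frac{12}{(2\pi i)^2}\,\wp(\Z\tau+\Z;\alpha\tau+\beta)\quad\text{if }(\alpha,\beta)\neq(0,0),\qquad P(0,0;\tau):=0 .
\]
These functions are holomorphic on $\HH$, and the homogeneity of $\wp$ gives
\begin{equation}\label{eqPcov}
P(\alpha,\beta;\gamma\tau)=(c\tau+d)^2P((\alpha,\beta)\gamma;\tau),\qquad\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SLZ .
\end{equation}
For $\beta\in\Q/\Z$ put
\[
\kappa(\beta):=\frac3{\pi^2}\sum_{0\neq r\in\beta+\Z}\frac1{r^2}=
\begin{cases}12/(2-e(\beta)-e(-\beta))&\text{if }\beta\neq0,\\ 1&\text{if }\beta=0.\end{cases}
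\]
The Fourier series of the Bernoulli polynomial $B_2(x)=x^2-x+\frac16$ shows that for $0\leq j<N$
\begin{equation}\label{eqkappa}
\frac1N\sum_{b\bmod N}\kappa(b/N)\,e(bj/N)=\frac{3N}{\pi^2}\sum_{m\neq0}\frac{e(mj/N)}{m^2}=6N\,B_2(j/N).
\end{equation}

\begin{lemma}\label{lemP}
Let $E_2=1-24\sum_{m\geq1}\sigma(m)q^m$. For all $(\alpha,\beta)\in(\Q/\Z)^2$ we have
\[
P(\alpha,\beta;\tau)=E_2(\tau)-\delta_{\alpha,0}\,\kappa(\beta)+12\sum_{\pm}\ \sum_{0<r\in\pm\alpha+\Z}\ \sum_{j\geq1}j\,e(\pm j\beta)\,q^{rj}.
\]
\end{lemma}

\begin{proof}
For $(\alpha,\beta)=(0,0)$ both sides vanish. Otherwise, the classical expansion of $\wp$ \cite[Theorem I.6.2]{Sil} reads $P=E_2+12\sum_{r\in\alpha+\Z}f(q^re(\beta))$ with $f(u)=u/(1-u)^2=f(1/u)$. The term $r=0$, if present, gives $-\kappa(\beta)$. In the other terms use $f(u)=\sum_{j\geq1}ju^j$ for $|u|<1$.
\end{proof}

\subsection{The Leech lattice}\label{secLeech}
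The following facts are in \cite[Chapters 4, 10, and 12]{CS}. Give $\Z^{24}$ the form $(x,y)=\frac18\sum x_iy_i$. The Leech lattice $\Lambda$ consists of the vectors whose coordinates all have the same parity $\epsilon$, whose coordinate sum is $4\epsilon$ modulo $8$, and for which the positions of the coordinates in any one class modulo $4$ form a word of the Golay code. Non-zero words have weight at least $8$, and words of weight $12$ are called dodecads. The minimal norm of $\Lambda$ is $4$.

The numbers of classes in $\Lambda/2\Lambda$ of minimal norm $0,4,6,8$ are
\[
1,\qquad98280,\qquad8386560,\qquad8292375,
\]
and there are no other classes. Every vector of norm $8$ is minimal in its class, and such a class has exactly $48$ minimal vectors. We call $a\in\Lambda$ \emph{deep} if $a+2\Lambda$ has minimal norm $8$. In this case $4\mid a^2$.

\begin{lemma}\label{lemLeech}
Let $\nu\geq2$ and $d\geq1$. There are $u,a\in\Lambda$ such that $u$ is primitive of norm $2\nu$, both $a$ and $a+du$ are deep, $a\notin u+2\Lambda$, and $(a,u)\equiv d\nu\pmod2$.
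\end{lemma}

\begin{proof}
If $\nu$ is even, write $\nu-1=y_1^2+\dots+y_4^2$ and take $u=(4,4y_1,\dots,4y_4,0^{19})$. If $\nu$ is odd, write $\nu-3=y_1^2+\dots+y_4^2$ and take $u=(2^{12},4y_1,\dots,4y_4,0^8)$, with the entries $2$ on a dodecad. In both cases $u\in\Lambda$ has norm $2\nu$ and is not divisible by an odd prime. Moreover $u/2\notin\Lambda$. Indeed, in the first case $u/2$ has between $1$ and $5$ coordinates congruent to $2$ modulo $4$, and in the second it has coordinates of both parities.

Let $\chi(a)=(-1)^{a^2/2}$. Summing over $\Lambda/2\Lambda$, we have $\sum\chi(a)=2^{12}$ by the numbers above. Also $\sum\chi(a)(-1)^{(a,u)}=\chi(u)2^{12}$ and $\sum(-1)^{(a,u)}=0$. The number of classes with $\chi(a)=1$ and $(a,u)\equiv d\nu\pmod 2$ is therefore
\[
\frac14\sum_a(1+\chi(a))\bigl(1+(-1)^{(a,u)+d\nu}\bigr)\geq2^{22}.
\]
These classes also satisfy $\chi(a+du)=1$. Only $98281$ classes with $\chi=1$ are not deep, so we have to discard at most $2\cdot98281+1<2^{22}$ of them.
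\end{proof}

\section{Proofs}\label{secProofs}

\subsection{An identity for all finite groups}
Fix an anomaly-free action of $G$ and a class function $\pi\colon G\to\C$. For $(g,h)\in\calP$ define numbers $\pi_{g,h}(\alpha,\beta)$, almost all zero, by the finite Fourier expansion
\[
\pi(g^sh^t)=\sum_{\alpha,\beta\in\Q/\Z}\pi_{g,h}(\alpha,\beta)\,e(s\alpha+t\beta)\qquad(s,t\in\Z).
\]
If $\pi$ is a character, these are the dimensions of the joint eigenspaces of $g$ and $h$. For $g\in G$ put
\begin{align*}
S_\pi(g)&:=\sum_{h\in C_G(g)}\ \sum_{\beta\in\Q/\Z}\pi_{g,h}(0,\beta)\,\kappa(\beta)\,t_k(g,h),\\
R_\pi(g)&:=\sum_{r\in\Q_{>0}}\ \sum_{j\geq1}j\sum_{h\in C_G(g)}\ \sum_{\beta\in\Q/\Z}\pi_{g,h}(r,\beta)\,e(j\beta)\,t_{k-rj}(g,h).
\end{align*}
Both sums are finite, and $R_\pi(g)$ involves only weights less than $k$. The next result needs neither faithfulness nor positivity.

\begin{theorem}\label{thmmaster}
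For every anomaly-free action of a finite group $G$ in central charge $24k$ and every class function $\pi$ on $G$ we have
\[
\pi(1)\Bigl(\dim V_k^{\orb(G)}-24\sum_{m\geq1}\sigma(m)\dim V_{k-m}^{\orb(G)}\Bigr)=\frac1{|G|}\sum_{g\in G}\bigl(S_\pi(g)-24R_\pi(g)\bigr).
\]
\end{theorem}

\begin{proof}
Consider
\[
F(\tau):=\frac1{|G|}\sum_{(g,h)\in\calP}\ \sum_{\alpha,\beta\in\Q/\Z}\pi_{g,h}(\alpha,\beta)\,P(\alpha,\beta;\tau)\,Z(g,h;\tau).
\]
By definition, $\pi_{(g,h)\gamma}((\alpha,\beta)\gamma)=\pi_{g,h}(\alpha,\beta)$ for $\gamma\in\SLZ$. Hence \eqref{eqcov} and \eqref{eqPcov} show that $F$ is a weakly holomorphic modular form of weight $2$ for $\SLZ$. The differential $F(\tau)\,d\tau$ on the compact modular curve is holomorphic away from the cusp. By the residue theorem, the constant term of $F$ is zero.

We compute this constant term with Lemma~\ref{lemP}. Since $\sum_{\alpha,\beta}\pi_{g,h}(\alpha,\beta)=\pi(1)$, the terms $E_2$ contribute the constant term of $\pi(1)E_2\ch_{V^{\orb(G)}}$, by \eqref{eqorbchar}. This is the left-hand side of the theorem. The terms $\kappa(\beta)$ contribute $-\frac1{|G|}\sum_gS_\pi(g)$. The series with the sign $+$ contributes $\frac{12}{|G|}\sum_gR_\pi(g)$. The series with the sign $-$ contributes the same amount, because taking $\gamma=-1$ gives $t_w(g^{-1},h^{-1})=t_w(g,h)$ and $\pi_{g^{-1},h^{-1}}(-\alpha,-\beta)=\pi_{g,h}(\alpha,\beta)$.
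\end{proof}

\subsection{Proof of the dimension formulas}
Theorem~\ref{thmmaster} becomes a dimension formula when $\pi(1)\neq0$ and $S_\pi(g)$ vanishes identically for all $g\neq1$. We use three class functions with this property. The first gives the general form of Theorem~\ref{thmdim}.

\begin{theorem}\label{thmdimk}
Let $V$ have central charge $24k$, and let $g$ be an automorphism of finite order and level $N$ satisfying the positivity assumption. Define $B(g)$ by \eqref{eqB}, using the multiplicities of the eigenvalues of $g$ on $V_k$. Then
\[
\dim V_k^{\orb(g)}=24\sum_{m=1}^k\sigma(m)\dim V_{k-m}^{\orb(g)}+24N\,B(g)-24\sum_{\substack{i,j\geq1\\ ij\leq kN}}j\,\dim W^{(i,-j)}_{k-ij/N}.
\]
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thmmaster} to the action of $G=\Z/N\Z$ in Lemma~\ref{lemcyclic}, with $\pi(a)=e(a/N)$. Then $\pi_{a,b}$ is the indicator function of the point $(a/N,b/N)$. Thus $S_\pi(a)=0$ for $a\neq0$. If $n$ is the order of $g$, then \eqref{eqkappa} gives
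\[
\frac1NS_\pi(0)=\frac1N\sum_{b\bmod N}\kappa(b/N)\tr_{V_k}g^b=6N\sum_{j=0}^{n-1}B_2(j/n)\,d_j=24N\,B(g).
\]
In $R_\pi(a)$ only the values $r=i/N$ with $i\geq1$ and $i\equiv a\pmod N$ occur. Hence
\[
\frac1N\sum_{a\bmod N}R_\pi(a)=\sum_{i,j\geq1}\frac jN\sum_{b\bmod N}e(jb/N)\,t_{k-ij/N}(i,b)=\sum_{i,j\geq1}j\,\dim W^{(i,-j)}_{k-ij/N}.
\]
By positivity there are no negative weights, which gives the stated ranges of summation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmdim}]
Take $k=1$ in Theorem~\ref{thmdimk} and use $\dim V_0^{\orb(g)}=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corbound}]
The inequality follows by applying Theorem~\ref{thmdim} to each generator $g^a$. Now let $N=n$. Both $\sum_{m\mid n}c_n(m)\dim V_1^{g^m}$ and the mean of $24nB(g^a)$ are linear functions of the character of $V_1$, and both are invariant under Galois conjugation of that character. It therefore suffices to compare them on rational characters. These are spanned by the permutation characters in which $g$ acts as a $t$-cycle, for $t\mid n$. On such a character the first function is $\sum_mc_n(m)\gcd(t,m)=n/t$, and the second is $6n\sum_{j=0}^{t-1}B_2(j/t)=n/t$.

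Finally let $N=n=p$ be prime, so that $c_p(1)=p+1$ and $c_p(p)=-1$. The terms with $ij=p$ in Theorem~\ref{thmdim} vanish by positivity. For $ij<p$ we have $W^{(i,-j)}_{1-ij/p}=V(g^i)_{1-ij/p}$ by \eqref{eqQ}. The mean of the last sum in Theorem~\ref{thmdim} over all generators is thus
\[
\frac1{p-1}\sum_{a=1}^{p-1}\sum_{ij<p}j\dim V(g^{ai})_{1-ij/p}=\frac1{p-1}\sum_{a=1}^{p-1}\sum_{m=1}^{p-1}\sigma(m)\dim V(g^a)_{1-m/p},
\]
and \eqref{eqBM} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmgroups}~(i)]
Take $\pi(h)=\mu(|h|)/\varphi(|h|)$, the mean of the primitive roots of unity of order $|h|$. The restriction of $\pi$ to a cyclic subgroup is the mean of the faithful linear characters of that subgroup. By assumption, $\langle g,h\rangle$ is cyclic for every $(g,h)\in\calP$. A faithful character is non-trivial on every $g\neq1$, so $\pi_{g,h}(0,\beta)=0$ and $S_\pi(g)=0$ for $g\neq1$.

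For $g=1$, the sum $\sum_\beta\pi_{1,h}(0,\beta)\kappa(\beta)$ is the mean of $\kappa$ over the elements of order $|h|$ in $\Q/\Z$. By \eqref{eqkappa} we have $\sum_{m\beta=0}\kappa(\beta)=m^2$. M\"obius inversion shows that the sum over the elements of exact order $m$ is $m^2\prod_{p\mid m}(1-p^{-2})=\varphi(m)\psi(m)$. Hence $S_\pi(1)=\sum_h\psi(|h|)\tr_{V_k}h$. By \eqref{eqorbchar}, each $\dim V_{k-m}^{\orb(G)}$ is a linear combination of the traces $t_{k-m}(g,h)$. So Theorem~\ref{thmmaster} is a linear dimension formula.

If $k=1$, only $r=j=1$ contributes to $R_\pi(1)$, and $R_\pi(1)=\sum_h\pi(h)$. This gives the stated formula with
\begin{equation}\label{eqR}
R=\frac{24}{|G|}\sum_{g\neq1}R_\pi(g),
\end{equation}
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmADE}]
Apply Theorem~\ref{thmmaster} with the natural character $\pi$. No $g\neq1$ has the eigenvalue $1$, so $S_\pi(g)=0$ for $g\neq1$. Moreover
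\[
S_\pi(1)=2\dim V_1+24\sum_{h\neq1}\frac{\tr_{V_1}h}{2-\pi(h)},\qquad R_\pi(1)=\sum_{h\in G}\pi(h)=0 .
\]
Since $\pi(1)=2$, it remains to show that $R_\pi(g)\geq0$ for $g\neq1$.

If $g\neq\pm1$, the eigenspaces of $g$ in $\C^2$ are lines. If $e(r)$ is an eigenvalue, $C_G(g)$ acts on the corresponding line by a linear character $\chi$, and $\sum_\beta\pi_{g,h}(r,\beta)e(j\beta)=\chi(h)^j$. If $g=-1$, then $r\in\frac12+\Z$, and by positivity only $r=\frac12$, $j=1$ contributes. The sum over $\beta$ is then $\pi(h)$. In both cases the sum over $h$ in $R_\pi(g)$ is the sum of a product of two characters over $C_G(g)$, and so it is non-negative. It vanishes if $\rho(V(g))\geq1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmsharp}}
We work in the even unimodular lattice $\II=\Lambda\oplus\Z^2$ with norm $(x,m,l)^2=x^2-2ml$. A \emph{root} is a vector of norm $2$. A root has $m\neq0$, because $\Lambda$ has no roots. For deep $a\in\Lambda$, the vector $z_a:=(a,2,a^2/4)$ is primitive and isotropic, and
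\begin{equation}\label{eqzz}
(z_a,z_b)=-(a-b)^2/2 .
\end{equation}

\begin{lemma}\label{lemroots}
Let $a$ be deep. Every root $r=(x,m,l)$ satisfies $m\cdot(r,z_a)\leq0$, and $z_a^\perp/\Z z_a$ is the Niemeier lattice with root system $A_1^{24}$.
\end{lemma}

\begin{proof}
From $x^2=2+2ml$ and $(r,z_a)=(x,a)-ma^2/4-2l$ we get
\[
4m\,(r,z_a)=8-(2x-ma)^2 .
\]
If $m$ is odd, then $2x-ma\in a+2\Lambda$, so the right-hand side is at most $0$. If $m$ is even, then $2x-ma\in2\Lambda$. This vector is not zero, since $x=\frac m2a$ would imply $4\mid x^2-2ml=2$. So its norm is at least $16$, and the right-hand side is negative.

A root orthogonal to $z_a$ therefore has odd $m$, and modulo $z_a$ it has a unique representative with $m=1$. These representatives correspond to the $48$ vectors $2x-a$ of norm $8$. Thus $z_a^\perp/\Z z_a$ is a Niemeier lattice with $48$ roots, and the only such lattice has root system $A_1^{24}$ \cite[Chapter 16]{CS}.
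\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmsharp}]
Put $\nu=n/d\geq2$ and $N=nd$, and choose $u,a$ as in Lemma~\ref{lemLeech}. Let $z=z_a$ and $z'=z_{a+du}$. Then $(z,z')=-N$ by \eqref{eqzz}, and
\[
z'=z+dw,\qquad w=\Bigl(u,\,0,\,\frac{(a,u)+d\nu}2\Bigr)\in\II .
\]
The vectors $z,w$ are linearly independent modulo every prime. For odd primes this follows from their middle coordinates and the primitivity of $u$. For the prime $2$ it holds because $a$, $u$, and $a+u$ are non-zero modulo $2\Lambda$. As $\II$ is unimodular, the map $r\mapsto((r,z),(r,w))$ is onto $\Z^2$. So the image of $r\mapsto((r,z),(r,z'))$ consists of the pairs $(i,j)$ with $j\equiv i\pmod d$.

Let $K$ be the orthogonal complement of $z$ and $z'$, a positive-definite even lattice of rank $24$. Write $\bar r\in K'$ for the orthogonal projection of $r\in\II$. If $(r,z)=i$ and $(r,z')=j$, then $r=\bar r-(jz+iz')/N$, and hence
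\begin{equation}\label{eqnorm}
\bar r^2/2=r^2/2+ij/N .
\end{equation}
For $j\equiv i\pmod d$, the projections of all $r$ with $(r,z)=i$ and $(r,z')=j$ form a coset $K_{i,j}$ of $K$, which depends additively on $(i,j)$. By \eqref{eqnorm}, projection gives isometries
\[
z^\perp/\Z z\cong L:=\bigcup_{d\mid j}K_{0,j},\qquad z'^\perp/\Z z'\cong\widetilde L:=\bigcup_{d\mid i}K_{i,0}.
\]
By Lemma~\ref{lemroots}, both lattices are Niemeier lattices with root system $A_1^{24}$.

We have $K_{0,j}=K$ exactly when $j\in(\Z z,z')=N\Z$. Let $g$ be the automorphism of $V=V_L$ which acts on $V_{K_{0,j}}$ by $e(j/N)$. It has order $n$ and fixed point VOA $V_K$, so it satisfies the positivity assumption. In the notation of Section~\ref{secVOA} we have $D=K'/K$ and $y=K_{0,d}$. By \eqref{eqnorm} we may take $x=K_{1,1}$, and $Q(x)=1/N$. Thus $g$ has level $N$, we may take $s=1$, and $W^{(i,j)}=V_{K_{i,j}}$ for $j\equiv i\pmod d$. In particular $V^{\orb(g)}=V_{\widetilde L}$, and $\dim V_1^{\orb(g)}=24+48=72$.

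Now let $i,j\geq1$. Since $1-ij/N<1$, equation \eqref{eqnorm} shows that $\dim W^{(i,-j)}_{1-ij/N}$ is the number of roots $r$ with $(r,z)=i$ and $(r,z')=-j$. By Lemma~\ref{lemroots}, the inner products of a root with $z$ and $z'$ never have opposite signs. Hence the sum in Theorem~\ref{thmdim} vanishes, and $24+24NB(g)=72$. So equality holds in \eqref{eqbound}.
\end{proof}

\subsection{Proof of the non-existence results}
Let $\varepsilon\colon\calP\to\{0,1\}$ be the indicator function of the pairs generating a non-cyclic group. Adding $\varepsilon$ to $Z$ preserves \eqref{eqcov} and all the input of a dimension formula, but it changes the constant term of \eqref{eqorbchar}. To turn this observation into a proof, we show that $\varepsilon$ is a linear combination of trace functions of actual actions.

\begin{proof}[Proof of Theorem~\ref{thmgroups}~(ii)]
Let $\calR_k$ be the span of the functions $Z\colon\calP\times\HH\to\C$ of all faithful anomaly-free actions of $G$ in central charge $24k$ which satisfy the positivity assumption. Let $J=q^{-1}+O(q)$ be the normalized modular invariant. Tensoring with $V_\Lambda$ or $V_{E_8^3}$, with $G$ acting trivially on the new factor, multiplies $Z$ by $J+24$ or $J+744$. Hence $\calR_k+J\calR_k\subseteq\calR_{k+1}$, and $\calR=\bigcup_k\calR_k$ is a $\C[J]$-module.

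For a finite $G$-set $X$, let $o_X(g,h)$ be the number of orbits of $\langle g,h\rangle$ on $X$, and put $u_X=(3/2)^{o_X}$. We regard $u_X$ as a function on $\calP\times\HH$ which does not depend on $\tau$. We claim that $u_X\in\calR$ if $X$ is faithful.

The VOA of the even unimodular lattice $D_{24m}^+$ has character $\frac12(f_2^m+f_3^m+f_4^m)$, where $f_\ell=(\vartheta_\ell/\eta)^{24}$ and the $\vartheta_\ell$ are Jacobi's theta constants. The $f_\ell$ are modular functions without zeros or poles in $\HH$. By Lemma~\ref{lemperm}, for every $m\geq1$ the space $\calR$ contains
\[
Z_m(g,h;\tau)=2^{-o_X(g,h)}\sum_\ell F_{g,h,\ell}(\tau)^m,\qquad F_{g,h,\ell}(\tau):=\prod_Of_{\ell(O)}(\tau_O),
\]
where $\ell$ now runs over the $3^{o_X(g,h)}$ maps from the set of orbits to $\{2,3,4\}$. Each $F_{g,h,\ell}$ is a modular function for a congruence subgroup, without zeros or poles in $\HH$. Let $\calF$ be the finite set of all $\SLZ$-translates of all these functions, and write
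\[
\prod_{F\in\calF}(1-T/F)=1-\sum_{m=1}^{|\calF|}p_mT^m .
\]
The coefficients $p_m$ are modular functions for $\SLZ$ which are holomorphic on $\HH$, so $p_m\in\C[J]$. For every $F\in\calF$ we have $\sum_mp_mF^m=1$. Therefore $\sum_mp_mZ_m=u_X$, which proves the claim.

Let $\calA$ be the span of the $u_X$ for all finite $G$-sets $X$. Since $u_\emptyset=1$ and $u_{X\sqcup Y}=u_Xu_Y$, it is a unital algebra of functions on the finite set $\calP$. The function $u_G$ of the regular $G$-set has no zeros, so $\calA=u_G\calA$. As $G\sqcup X$ is always faithful, the claim gives $\calA\subseteq\calR$.

Suppose that two pairs, generating subgroups $A$ and $A'$, are not separated by $\calA$. Then $A$ and $A'$ have the same number of orbits on each $X$. In terms of permutation characters, this says that $\chi_{G/A}-\chi_{G/A'}$ is orthogonal to every $\chi_X$. Taking $X=G/A$ and $X=G/A'$ gives $\chi_{G/A}=\chi_{G/A'}$. In particular $|A|=|A'|$. If $A$ is cyclic, a generator of $A$ fixes a point of $G/A'$ and so is conjugate to an element of $A'$. Hence $A'$ is cyclic too. A unital algebra of functions on a finite set contains every function which is constant on the classes of points it does not separate. We conclude that $\varepsilon\in\calA$, and so $\varepsilon\in\calR_k$ for all large $k$.

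A linear dimension formula in central charge $24k$ is a linear relation among the coefficients $t_w(g,h)$, so it holds on all of $\calR_k$. For $Z=\varepsilon$, all $t_k(1,h)$ and all $t_w(g,h)$ with $w<k$ vanish. The formula would then give $\frac1{|G|}\sum_{\calP}\varepsilon(g,h)=0$. This is false, because a non-cyclic abelian group contains a subgroup $(\Z/p\Z)^2$.
\end{proof}

We finish with the two examples announced in the introduction.

\begin{proposition}\label{propnogo}
\begin{enumerate}[(i)]
\item The Klein four-group has two faithful anomaly-free actions on $V=V_\Lambda$ for which $\dim V_1^{\orb(G)}$ is $168$ and $96$, respectively. Both are trivial on $V_1$, and in both all $V(g)$ with $g\neq1$ have conformal weight $1$.
\item For every $c\geq32$ divisible by $8$ there is a holomorphic lattice VOA $V$ of central charge $c$ with two involutions of type $0$ for which the values of $\dim V_1^{\orb(g)}$ differ by $32$. The involutions agree on $V_1$, and both twisted modules have conformal weight at least $1$.
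\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $x=(8,0^{23})$. Let $y=(4^4,0^{20})$ or $y=(4,-2,2^{11},0^{11})$, with the entries $\pm2$ on a dodecad. Then $x$, $y$, and $x-y$ are vectors of norm $8$ in $\Lambda$, and $A=\Z\frac x2+\Z\frac y2$ is an even lattice. The group $G=A/2A$ acts faithfully on $V_\Lambda$ by $\lambda\mapsto g_\lambda$. It acts trivially on $V_1$, and for $\lambda\neq0$ the twisted module $V_{\Lambda+\lambda}$ begins with a space of dimension $48$ in weight $1$. Let $\lambda'\in G$ act on $V_{\Lambda+\lambda}$ by $e((\lambda',v))$ in degree $v$. Then
\[
Z(\lambda,\lambda';\tau)=\eta(\tau)^{-24}\sum_{v\in\Lambda+\lambda}e((\lambda',v))\,q^{v^2/2}.
\]
Since $A$ is even, $v^2/2\equiv(\lambda,v)\pmod1$ on $\Lambda+\lambda$, which gives \eqref{eqcov} for $\tau\mapsto\tau+1$. Poisson summation gives it for $\tau\mapsto-1/\tau$, because $(\lambda,\lambda')\in\Z$.

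The six generating pairs of $G$ form one $\SLZ$-orbit, and their trace functions are bounded at $\infty$. These functions are therefore all equal to one constant $t$, and \eqref{eqorbchar} gives
\[
\dim V_1^{\orb(G)}=\tfrac14(4\cdot24+6\cdot48+6t)=96+\tfrac32t .
\]
The minimal vectors of $x+2\Lambda$ are the $48$ vectors of shape $(\pm8,0^{23})$. Evaluating $t$ at the pair $(\frac x2,\frac y2)$, we find $t=2\sum_i(-1)^{y_i/2}$. This is $48$ for the first choice of $y$ and $0$ for the second.

(ii) Let $L=\Lambda\oplus E_8^m$ with $c=24+8m$. Fix a vector $y$ of norm $4$ in the first copy of $E_8$. The class $y+2E_8$ has minimal norm $4$ and $16$ minimal vectors. Let $\lambda=(x+y)/2$, where $x\in\Lambda$ has norm $4$ or $8$. Then $\lambda^2/2$ is $1$ or $\frac32$, so $g_\lambda$ is an involution of $V=V_L$ of type $0$. Its action on $V_1$ does not depend on $x$, since $\Lambda$ has no roots. If $x^2=4$, the minimal vectors of $x+2\Lambda$ are $\pm x$, so $L+\lambda$ has minimal norm $2$ and $32$ minimal vectors. If $x^2=8$, then $L+\lambda$ has minimal norm $3$. As $V_1^{\orb(g)}=V_1^g\oplus V(g)_1$ for an involution of type $0$, the result follows.
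\end{proof}

\begin{thebibliography}{99}

\bibitem{Ban} P.~Bantay, \emph{Characters and modular properties of permutation orbifolds}, Phys. Lett. B \textbf{419} (1998), 175--178.

\bibitem{BDM} K.~Barron, C.~Dong, and G.~Mason, \emph{Twisted sectors for tensor product vertex operator algebras associated to permutation groups}, Comm. Math. Phys. \textbf{227} (2002), 349--384.

\bibitem{BM} L.~Beneish and M.~H.~Mertens, \emph{On Weierstrass mock modular forms and a dimension formula for certain vertex operator algebras}, arXiv:1910.06942.

\bibitem{Bor} R.~E.~Borcherds, \emph{Automorphic forms with singularities on Grassmannians}, Invent. Math. \textbf{132} (1998), 491--562.

\bibitem{Con} J.~H.~Conway, \emph{The automorphism group of the $26$-dimensional even unimodular Lorentzian lattice}, J. Algebra \textbf{80} (1983), 159--163.

\bibitem{CS} J.~H.~Conway and N.~J.~A.~Sloane, \emph{Sphere packings, lattices and groups}, 3rd ed., Springer, 1999.

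\bibitem{Dong} C.~Dong, \emph{Vertex algebras associated with even lattices}, J. Algebra \textbf{161} (1993), 245--265.

\bibitem{DLM} C.~Dong, H.~Li, and G.~Mason, \emph{Modular-invariance of trace functions in orbifold theory and generalized moonshine}, Comm. Math. Phys. \textbf{214} (2000), 1--56.

\bibitem{ELMS} J.~van Ekeren, C.~H.~Lam, S.~M\"oller, and H.~Shimakura, \emph{Schellekens' list and the very strange formula}, Adv. Math. \textbf{380} (2021), 107567; arXiv:2005.12248.

\bibitem{EMS1} J.~van Ekeren, S.~M\"oller, and N.~R.~Scheithauer, \emph{Construction and classification of holomorphic vertex operator algebras}, J. Reine Angew. Math. \textbf{759} (2020), 61--99; arXiv:1507.08142.

\bibitem{EMS2} J.~van Ekeren, S.~M\"oller, and N.~R.~Scheithauer, \emph{Dimension formulae in genus zero and uniqueness of vertex operator algebras}, Int. Math. Res. Not. (2020), 2145--2204; arXiv:1704.00478.

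\bibitem{EG} D.~E.~Evans and T.~Gannon, \emph{Reconstruction and local extensions for twisted group doubles, and permutation orbifolds}, Trans. Amer. Math. Soc. \textbf{375} (2022), 2789--2826.

\bibitem{FLM} I.~Frenkel, J.~Lepowsky, and A.~Meurman, \emph{Vertex operator algebras and the Monster}, Academic Press, 1988.

\bibitem{GK} T.~Gem\"unden and C.~A.~Keller, \emph{Non-abelian orbifolds of lattice vertex operator algebras}, arXiv:1909.09626.

\bibitem{Kac} V.~G.~Kac, \emph{Infinite-dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem{Mol} S.~M\"oller, \emph{A cyclic orbifold theory for holomorphic vertex operator algebras and applications}, Ph.D. thesis, TU Darmstadt, 2016; arXiv:1611.09843.

\bibitem{MS} S.~M\"oller and N.~R.~Scheithauer, \emph{Dimension formulae and generalised deep holes of the Leech lattice vertex operator algebra}, Ann. of Math. (2) \textbf{197} (2023), 221--288; arXiv:1910.04947.

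\bibitem{Mon} P.~S.~Montague, \emph{Orbifold constructions and the classification of self-dual $c=24$ conformal field theories}, Nuclear Phys. B \textbf{428} (1994), 233--258.

\bibitem{Sch} A.~N.~Schellekens, \emph{Meromorphic $c=24$ conformal field theories}, Comm. Math. Phys. \textbf{153} (1993), 159--185.

\bibitem{Sil} J.~H.~Silverman, \emph{Advanced topics in the arithmetic of elliptic curves}, Springer, 1994.

\end{thebibliography}

\end{document}
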